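\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title{Equations and degrees of multivariate Gaussian moment varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relations among the moments of a univariate Gaussian are generated by the $3\times3$ minors of a single matrix. In dimension $n\geq2$, the equations and degrees of Gaussian moment varieties have been found only in a few cases, by computer. We prove that, for every $n$, the ideal of all homogeneous relations among Gaussian moments is generated by explicit cubics, each a sum of $n$ minors. For the projective variety of moments of order at most $d$, we determine the points at infinity, give a formula for the degree, and construct set-theoretic equations whose degrees are bounded independently of $n$ and $d$. We also count the solutions of a general system of polynomial moment conditions.
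\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Gaussian random vector in $\RR^n$ with mean $\mu$ and covariance matrix $\Sigma=(\sigma_{ij})$. Its \emph{moments} $m_\alpha=\EE(X^\alpha)$, for $\alpha\in\NN^n$, are polynomials in the
\[N:=n+s,\qquad s:=\binom{n+1}{2},\]
parameters $\mu_i$ and $\sigma_{ij}$. The \emph{Gaussian moment variety} $\G_{n,d}\subseteq\PP^{\binom{n+d}{d}-1}$ is the Zariski closure of the set of points $[m_\alpha]_{|\alpha|\leq d}$. For $d\geq2$, it has dimension $N$.

The two most basic questions about this variety are what its equations are and what its degree is. Both have a statistical meaning. A homogeneous relation of degree $r$ among the moments is the same as a symmetric polynomial in $r$ independent observations whose expectation is zero under every Gaussian. The degree is the number of complex solutions $(\mu,\Sigma)$ of the moment conditions
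\begin{equation}\label{eq:gmm}
\EE f_1(X)=\cdots=\EE f_N(X)=0,
\end{equation}
where the $f_i$ are general polynomials of degree $d$. Such systems arise in the generalized method of moments \cite{Han82}.

\subsection*{Previous work on Gaussian moment varieties}
These varieties were introduced by Am\'endola, Faug\`ere and Sturmfels \cite[\S2]{AFS16}, who answered both questions for $n=1$. They used the three-term recurrence for the moments to show that the ideal of $\G_{1,d}$ is generated by the maximal minors of a $3\times d$ matrix, and that the degree is $\binom d2$.

For $n\geq2$, they described the chart $m_0\neq0$ by the vanishing of cumulants, and obtained the projective variety by a saturation. In this way they computed the ideals of $\G_{2,3}$, $\G_{2,4}$ and $\G_{3,3}$. These need generators of degree up to $4$, $5$ and $8$, respectively, so the univariate description does not carry over as it stands. They also computed the degrees of these three varieties and of $\G_{2,5}$. Later work has concentrated on the identifiability of mixtures (see, e.g., \cite{ARS18,AAR21,Blo23}). To our knowledge, neither the degree nor a system of defining equations was known for general $n$ and $d$.

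\subsection*{Main contributions}
We first show that the univariate description does extend to every dimension, if moments of all orders are considered together. The ideal of all homogeneous relations is then generated by the cubics
\begin{equation}\label{eq:cubics}
C_{\alpha\beta\gamma}:=\sum_{i=1}^n\det
\begin{pmatrix}
m_\alpha&m_\beta&m_\gamma\\
m_{\alpha+e_i}&m_{\beta+e_i}&m_{\gamma+e_i}\\
\alpha_i\,m_{\alpha-e_i}&\beta_i\,m_{\beta-e_i}&\gamma_i\,m_{\gamma-e_i}
\end{pmatrix},\qquad \alpha,\beta,\gamma\in\NN^n
\end{equation}
(Theorem~\ref{thm:ideal}). In particular, the generators of higher degree found in \cite{AFS16} all follow from cubic relations that involve moments of order greater than $d$.

Second, we determine the degree. For all $n\geq1$ and $d\geq2$, we prove that
\begin{equation}\label{eq:degree}
\deg\G_{n,d}=\frac{d^N}{2^s}-\Bigl\lfloor\frac d2\Bigr\rfloor\,[t^{n-1}]\frac{(1+dt)^N}{(1+t)(1+2t)^s}-\frac{\varepsilon}{2^s}\,[t^{s-1}]\frac{(1+dt)^N}{(1+t)^{n+1}},
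\end{equation}
where $\varepsilon\in\{0,1\}$ is the parity of $d$. This is a special case of an exact root count for \eqref{eq:gmm} with polynomials of arbitrary degrees (Theorem~\ref{thm:count}). The proof also identifies all points of $\G_{n,d}$ with $m_0=0$ (Theorem~\ref{thm:boundary}).

Third, we construct equations that define $\G_{n,d}$ as a set, with no saturation. Their degrees are bounded by an absolute constant (Theorem~\ref{thm:bounded}). We do not determine minimal generators of the prime ideal of $\G_{n,d}$ for fixed $d$; see \S\ref{sec:future}.

\subsection*{Techniques}
The cubics \eqref{eq:cubics} express the classical fact that a Gaussian sample is invariant under the rotations that preserve its mean. In quantum information theory, Girardi et al.\ \cite{GWM25} characterize pure Gaussian states by this invariance on three copies, and Iyer et al.\ \cite{IOP26} use it to describe the span of the tensor powers of such states. These are Hilbert space counterparts of the first step in our proof of Theorem~\ref{thm:ideal}. The passage from invariance to ideal generators is in the spirit of Kostant's theorem on highest weight orbits (see \cite{Lic82}).

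For $n=1$, the parameterization of $\G_{n,d}$ was resolved in \cite{ARS18} by a sequence of blow-ups of $\PP^2$. We give the covariances weight two, after which one blow-up suffices for every $n$. The equations in \S\ref{sec:equations} come from rank conditions, as in \cite{AFS16}. They are related to the differential equations that detect powers of binary forms \cite{AC14}.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects background material. The ideal of all relations is found in \S\ref{sec:ideal}, the boundary and the degree in \S\ref{sec:degree}, and the equations for fixed $d$ in \S\ref{sec:equations}. We state two remaining problems in \S\ref{sec:future}.

\subsection*{Notation and conventions}
All varieties are complex. We write $e_i$ for the $i$th unit vector, $\one$ for the all-ones vector, and $[t^j]$ for the coefficient of $t^j$ in a power series. The space of forms of degree $j$ in $x_1,\ldots,x_n$ is $V_j$. We always write $d=2g+\varepsilon$ with $\varepsilon\in\{0,1\}$.

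\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian moments}
We identify a vector $(m_\alpha)_{|\alpha|\leq d}$ with the tuple of forms
\[M=(M_0,\ldots,M_d),\qquad M_j=\sum_{|\alpha|=j}m_\alpha\frac{x^\alpha}{\alpha!}\in V_j.\]
The moment generating function of a Gaussian is $\exp(\ell+q)$, where $\ell=\mu^\top x$ and $q=\frac12x^\top\Sigma x$. Hence $\G_{n,d}$ is parameterized by
\[M_j=h_j(\ell,q):=\sum_{0\leq i\leq j/2}\frac{\ell^{\,j-2i}q^i}{(j-2i)!\,i!},\qquad \ell\in V_1,\ q\in V_2.\]
The $h_j$ are homogenized Hermite polynomials. With $h_j=0$ for $j<0$, they satisfy
\begin{equation}\label{eq:hermite}
\partial_\ell h_j=h_{j-1},\qquad\partial_qh_j=h_{j-2},\qquad jh_j=\ell h_{j-1}+2qh_{j-2}.
\end{equation}

\begin{lemma}\label{lem:roots}
Let $d\geq1$ and $R_d:=\{\rho\in\CC\mid h_d(1,\rho)=0\}$. Then $R_d$ has $g$ elements, $h_{d-1}(1,\rho)\neq0$ for all $\rho\in R_d$, and
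\begin{equation}\label{eq:factor}
h_d(\ell,q)=\frac{\ell^{\,\varepsilon}}{g!}\prod_{\rho\in R_d}(q-\rho\ell^2).
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $h_d(1,\cdot)$ has degree $g$, leading coefficient $1/g!$ and nonzero constant term. Let $\rho$ be a root. If $h_{d-1}(1,\rho)=0$, then the recurrence in \eqref{eq:hermite}, read downwards, gives $h_0=0$, which is false. Hence $h_{d-2}(1,\rho)=-h_{d-1}(1,\rho)/(2\rho)$ is nonzero. This number is the derivative of $h_d(1,\cdot)$ at $\rho$, so the root is simple.
\end{proof}

\subsection{Background on intersection and elimination theory}
The following is the formula for the Segre class of a complete intersection.

\begin{lemma}[{\cite[\S\S4.1--4.2]{Ful98}}]\label{lem:segre}
Let $Z\subseteq\PP^N$ be a complete intersection of hypersurfaces of degrees $a_1,\ldots,a_c$. On the blow-up along $Z$, let $E$ be the exceptional divisor and $H$ the pullback of a hyperplane. Then $E$ is a $\PP^{c-1}$-bundle over $Z$, and for $1\leq j\leq N$ we have
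\[(-E)^jH^{N-j}=-a_1\cdots a_c\,[t^{j-c}]\prod_{i=1}^c(1+a_it)^{-1}.\]
\end{lemma}

We eliminate parameters by means of Chow forms.

\begin{lemma}\label{lem:chow}
Let $B\colon U\times V\to W$ be a bilinear map of finite-dimensional vector spaces, and let $\Theta\subseteq\PP(U)$ be an irreducible projective variety of dimension $\kappa$. Then the set
\[\{F\in V\mid B(\theta,F)=0\text{ for some }\theta\in\Theta\}\]
is cut out by forms of degree $(\kappa+1)\deg\Theta$.
\end{lemma}

\begin{proof}
The Chow form of $\Theta$ is a polynomial in $\kappa+1$ linear forms on $U$, of degree $\deg\Theta$ in each, that vanishes exactly when they have a common zero on $\Theta$ \cite[Chapter~3]{GKZ94}. Evaluate it at $\lambda_0(B(\cdot,F)),\ldots,\lambda_\kappa(B(\cdot,F))$, for all choices of $\lambda_i\in W^*$. The resulting forms in $F$ vanish on the given set. If $B(\cdot,F)$ has no zero on $\Theta$, then a general choice of the $\lambda_i$ gives a nonzero value.
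\end{proof}

\section{The ideal of all relations}\label{sec:ideal}

Let $S=\CC[m_\alpha\mid\alpha\in\NN^n]$, and let $\I_n\subseteq S$ be the ideal generated by the homogeneous polynomials that vanish at the moments of every Gaussian on $\RR^n$. The prime ideal of $\G_{n,d}$ is $\I_n\cap\CC[m_\alpha\mid|\alpha|\leq d]$.

\begin{theorem}\label{thm:ideal}
For every $n\geq1$, the ideal $\I_n$ is generated by the cubics $C_{\alpha\beta\gamma}$ in \eqref{eq:cubics}.
\end{theorem}

\begin{proof}
Fix $r\geq1$, and let $Y=(y_{ai})$ be an $r\times n$ matrix of variables with rows $y_1,\ldots,y_r$. Consider the linear map
\[\pi\colon\CC[Y]\to S_r,\qquad y_1^{\alpha^{(1)}}\cdots y_r^{\alpha^{(r)}}\mapsto m_{\alpha^{(1)}}\cdots m_{\alpha^{(r)}}.\]
It restricts to an isomorphism on the polynomials that are symmetric in the rows. If the rows of $Y$ are independent copies of a Gaussian, then the value of $\pi(u)$ at the moments of that Gaussian is $\EE\,u(Y)$.

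Let $O\cong O(r-1)$ be the group of real orthogonal $r\times r$ matrices that fix $\one$, acting on $Y$ from the left. It contains the permutation matrices. Write $u^\natural$ for the average of $u\in\CC[Y]$ over $O$. We first claim that
\begin{equation}\label{eq:average}
\pi(u)\in\I_n\quad\Longleftrightarrow\quad u^\natural=0.
\end{equation}
The density of $Y$ is proportional to
\[\psi(Y)=\exp\bigl(\eta^\top Y^\top\one-\tfrac12\operatorname{tr}(\Omega\,Y^\top Y)\bigr),\qquad\Omega=\Sigma^{-1},\quad\eta=\Omega\mu.\]
This is $O$-invariant, so $\EE\,u(Y)=\EE\,u^\natural(Y)$, which gives the implication from right to left.

Conversely, suppose that $\int u^\natural\psi\,dY=0$ for all $\eta$ and all positive definite $\Omega$. Differentiating in $\eta$ and $\Omega$ gives $\int u^\natural v\,\psi\,dY=0$ for every polynomial $v$ in the entries of $Y^\top\one$ and $Y^\top Y$. These entries generate $\CC[Y]^O$, by the first fundamental theorem for the orthogonal group \cite[\S5.2]{GW09}. We may therefore take $v$ to be the complex conjugate of $u^\natural$, and we get $u^\natural=0$. This proves \eqref{eq:average}.

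The Lie algebra $\mathfrak o=\bigwedge^2(\one^\perp)$ of $O$ is spanned by the elements
\[(e_a-e_b)\wedge(e_a-e_c)=e_a\wedge e_b+e_b\wedge e_c+e_c\wedge e_a\]
with $a,b,c$ distinct. Up to sign, such an element acts on $\CC[Y]$ as the derivation
\[L_{abc}=\sum_{i=1}^n\det\begin{pmatrix}1&1&1\\ y_{ai}&y_{bi}&y_{ci}\\ \partial/\partial y_{ai}&\partial/\partial y_{bi}&\partial/\partial y_{ci}\end{pmatrix}.\]
Applying $L_{abc}$ to a monomial, we find
\begin{equation}\label{eq:derivation}
\pi\Bigl(L_{abc}\bigl(y_1^{\alpha^{(1)}}\cdots y_r^{\alpha^{(r)}}\bigr)\Bigr)=C_{\alpha^{(a)}\alpha^{(b)}\alpha^{(c)}}\prod_{j\neq a,b,c}m_{\alpha^{(j)}}.
\end{equation}
Every element of $\mathfrak o\cdot\CC[Y]$ has average zero. Taking $r=3$, we conclude from \eqref{eq:average} and \eqref{eq:derivation} that the cubics lie in $\I_n$.

Now write an arbitrary element of $(\I_n)_r$ as $\pi(u)$ with $u$ symmetric. The group $O$ is generated by its identity component $O^\circ$ and the permutation matrices. Hence the average of $u$ over $O^\circ$ equals $u^\natural$, which is zero. Since $O^\circ$ is compact and connected, and $\CC[Y]$ is a direct sum of finite-dimensional representations, we have
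\[\CC[Y]=\CC[Y]^{O^\circ}\oplus\mathfrak o\cdot\CC[Y],\]
and averaging over $O^\circ$ is the projection to the first summand. Thus $u\in\mathfrak o\cdot\CC[Y]$. By \eqref{eq:derivation}, $\pi(u)$ lies in the ideal generated by the cubics.
\end{proof}

For $n=1$, the cubics are the minors of \cite[Proposition~2]{AFS16}. For $n\geq2$, the individual summands in \eqref{eq:cubics} need not vanish.

\begin{example}
For $n=2$, the exponents $(2,0)$, $(1,1)$ and $(0,2)$ give the relation
\[\det\begin{pmatrix}m_{20}&m_{11}&m_{02}\\m_{30}&m_{21}&m_{12}\\2m_{10}&m_{01}&0\end{pmatrix}+\det\begin{pmatrix}m_{20}&m_{11}&m_{02}\\m_{21}&m_{12}&m_{03}\\0&m_{10}&2m_{01}\end{pmatrix}=0.\]
At the point of $\G_{2,3}$ with $\ell=x_1+x_2$ and $q=x_1x_2$, the two determinants are $4$ and $-4$.
\end{example}

The moments of order at most $6$ of a mixture of two univariate Gaussians satisfy a single relation, of degree $39$ \cite[Theorem~1]{AFS16}. Higher moments satisfy relations of much lower degree.

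\begin{corollary}\label{cor:mixtures}
For all $n,k\geq1$, the least degree of a nonzero homogeneous relation among the moments of mixtures of $k$ Gaussians on $\RR^n$ is $2k+1$.
\end{corollary}

\begin{proof}
Let $\Phi$ be a relation of degree $r\leq2k$, and write $r=r_1+\cdots+r_k$ with $0\leq r_i\leq2$. The coefficient of $\lambda_1^{r_1}\cdots\lambda_k^{r_k}$ in $\Phi(\sum_i\lambda_im^{(i)})$ is an element of $S_{r_1}\otimes\cdots\otimes S_{r_k}$ that vanishes whenever all $m^{(i)}$ are Gaussian. By Theorem~\ref{thm:ideal}, $\I_n$ contains no nonzero form of degree at most two, so this coefficient is zero. It is a polarization of $\Phi$, and hence $\Phi=0$.

For existence, it suffices to treat $n=1$. The forms of degree $2k+1$ in $m_0,\ldots,m_d$ span a space whose dimension grows like $d^{2k+1}$. Their pullbacks have degree $2k+1$ in the mixture weights, and degree at most $(2k+1)d$ in the $2k$ means and variances. They therefore span a space of dimension $O(d^{2k})$, so some nonzero form pulls back to zero when $d$ is large.
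\end{proof}

We next determine what the cubics define when the order is bounded. Let $\Lambda$ be the linear space $\{M_0=\cdots=M_{d-2}=0\}$.

\begin{proposition}\label{prop:truncated}
Let $d\geq3$. The cubics $C_{\alpha\beta\gamma}$ with $|\alpha|,|\beta|,|\gamma|\leq d-1$ have common zero set $(\G_{n,d}\cap\{m_0\neq0\})\cup\Lambda$.
\end{proposition}

\begin{proof}
These cubics vanish on $\G_{n,d}$. They also vanish on $\Lambda$, where the last row of each matrix in \eqref{eq:cubics} is zero.

Let $M$ be a common zero with $m_0=1$, and put $\mu_i=m_{e_i}$ and $\sigma_{ij}=m_{e_i+e_j}-\mu_i\mu_j$. The equation $C_{0,e_j,\gamma}=0$ is Stein's recurrence
\[m_{\gamma+e_j}=\mu_jm_\gamma+\sum_i\sigma_{ij}\gamma_im_{\gamma-e_i}.\]
It determines $M$ from $(\mu,\Sigma)$, so $M$ is the point of $\G_{n,d}$ with these parameters.

Now suppose that $m_0=0$ and $M\notin\Lambda$. Then the first nonzero form $M_j$ has $1\leq j\leq d-2$. For $(|\alpha|,|\beta|,|\gamma|)=(j-1,j,j+1)$, we get
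\[C_{\alpha\beta\gamma}=-m_\beta\sum_im_{\alpha+e_i}\,\gamma_im_{\gamma-e_i}.\]
Up to nonzero constants, these are the coordinates of the tensor $M_j\otimes\sum_i\partial_iM_j\otimes x_iM_j$. This tensor is nonzero, because the forms $x_iM_j$ are linearly independent and some $\partial_iM_j$ is nonzero. So $M$ is not a common zero.
\end{proof}

\section{The boundary and the degree}\label{sec:degree}

\subsection{Resolving the parameterization}
To give the covariances weight two, we substitute $\sigma_{ij}=\tau_{ij}^2$. Let $\PP^N$ have coordinates $z$, $\mu_i$ and $\tau_{ij}=\tau_{ji}$, and put $\ell=\sum_i\mu_ix_i$ and $q=\frac12\sum_{i,j}\tau_{ij}^2x_ix_j$. Then $\G_{n,d}$ is the closure of the image of the rational map $\varphi_d$ on $\PP^N$ given by
\[M_j=z^{d-j}h_j(\ell,q),\qquad0\leq j\leq d.\]
The coordinates of $\varphi_d$ are forms of degree $d$.

For $\rho\in\CC$, let $Z_\rho\subseteq\PP^N$ be the scheme defined by $z$ and the $s$ coefficients of $q-\rho\ell^2$. Let $Z_\infty$ be defined by $z$ and the $n$ coefficients of $\ell$. These schemes are pairwise disjoint complete intersections, of dimension $n-1$ for $\rho\in\CC$ and $s-1$ for $\rho=\infty$. Put $\overline R_d=R_d$ if $d$ is even, and $\overline R_d=R_d\cup\{\infty\}$ if $d$ is odd.

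\begin{lemma}\label{lem:base}
For $d\geq1$, the base scheme of $\varphi_d$ is the disjoint union of the $Z_\rho$ with $\rho\in\overline R_d$.
\end{lemma}

\begin{proof}
Since $M_0=z^d$, the base points are those with $z=0$ and $h_d(\ell,q)=0$ in $V_d$. The statement therefore holds for the underlying sets, by \eqref{eq:factor}.

Fix a point of $Z_\rho$ with $\rho\in R_d$. At this point $\ell\neq0$. Write $h_d=(q-\rho\ell^2)u$. By Lemma~\ref{lem:roots}, the values of $u$ and $h_{d-1}$ at the point are nonzero multiples of $\ell^{d-2}$ and $\ell^{d-1}$. Multiplication by $u$, from $V_2$ to $V_d$, is injective at the point, so it has a left inverse over the local ring. Hence the coefficients of $M_d$ generate the same local ideal as those of $q-\rho\ell^2$. Some coefficient of $h_{d-1}$ is a unit, so the coefficients of $M_{d-1}$ generate $(z)$. All other coordinates of $\varphi_d$ are multiples of $z$.

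For odd $d$, the same argument applies at a point of $Z_\infty$. Here we write $h_d=\ell u$, and both $u$ and $h_{d-1}$ take the value $q^g/g!\neq0$.
\end{proof}

\begin{theorem}\label{thm:boundary}
Let $d\geq3$. The set $\G_{n,d}\cap\{m_0=0\}$ consists of the points of $\Lambda$ for which $(M_{d-1},M_d)$ has one of the following types, where $a\in\CC$, $\ell\in V_1$ and $p,q\in V_2$:
\begin{enumerate}
\item[(I)] $(0,\,h_d(\ell,q))$, with $\ell^2$ and $q$ linearly independent;
\item[(II)] $(a\ell^{d-1},\,\ell^{d-2}p)$;
\item[(III)] $(aq^g,\,\ell q^g)$ if $d$ is odd, and $(0,\,q^g)$ if $d$ is even.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $\varphi_d$ lifts to a morphism from the blow-up of its base scheme onto $\G_{n,d}$. Points with $z\neq0$ map to $\{m_0\neq0\}$, so we examine the points over $\{z=0\}$.

Away from the base scheme, they map to the points of $\Lambda$ with $(M_{d-1},M_d)=(0,h_d(\ell,q))$. This gives all points of type (I), all points of type (III) when $d$ is even, and the points $(0,\ell^d)$ of type (II).

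The fiber over a point of $Z_\rho$ with $\rho\in R_d$ is the whole space $\PP(\CC\oplus V_2)$, with coordinates $[a:p]=[z:q-\rho\ell^2]$. In the notation of the previous proof, $[a:p]$ maps to the point of $\Lambda$ with $(M_{d-1},M_d)=(ah_{d-1},up)$. Since $R_d\neq\emptyset$, these fibers give exactly the points of type (II). In the same way, for odd $d$ the fibers over $Z_\infty$ give exactly the points of type (III).
\end{proof}

\subsection{Counting solutions of moment conditions}
Given positive integers $d_1,\ldots,d_N$ and $\rho\in\CC\cup\{\infty\}$, define
\[P_\rho(t):=\prod_{i\,:\,\rho\in\overline R_{d_i}}(1+d_it)\prod_{i\,:\,\rho\notin\overline R_{d_i}}(d_it).\]

\begin{theorem}\label{thm:count}
Let $f_1,\ldots,f_N$ be general polynomials in $n$ variables of degrees $d_1,\ldots,d_N\geq1$. The solutions $(\mu,\Sigma)\in\CC^N$ of \eqref{eq:gmm} are all simple, and their number is
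\[\frac{d_1\cdots d_N}{2^s}-\sum_{\rho\in R_{d_1}\cup\cdots\cup R_{d_N}}[t^{n-1}]\frac{P_\rho(t)}{(1+t)(1+2t)^s}-\frac1{2^s}\,[t^{s-1}]\frac{P_\infty(t)}{(1+t)^{n+1}}.\]
\end{theorem}

\begin{proof}
Let $\widetilde\PP$ be the blow-up of $\PP^N$ along $Z_\infty$ and all $Z_\rho$ with $\rho\in\bigcup_iR_{d_i}$, and let $E_\rho$ be the exceptional divisors. By Lemma~\ref{lem:base}, the equation $\EE f_i(X)=0$ defines a general member of a base point free linear system on $\widetilde\PP$, of class
\[D_i=d_iH-\sum_{\rho\in\overline R_{d_i}}E_\rho.\]
The open set $U=\{z\prod\tau_{ij}\neq0\}$ is smooth, and its complement in $\widetilde\PP$ has dimension less than $N$. By Bertini's theorem, the $N$ divisors meet transversally in finitely many points, all of them in $U$. The map $U\to\CC^N$ is \'etale, and its nonempty fibers have $2^s$ points. Hence the solutions of \eqref{eq:gmm} are simple, and there are $2^{-s}D_1\cdots D_N$ of them.

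The $E_\rho$ are pairwise disjoint, so expanding the product gives
\[D_1\cdots D_N=d_1\cdots d_N+\sum_\rho\sum_{j=1}^N\bigl([t^{N-j}]P_\rho\bigr)\,(-E_\rho)^jH^{N-j}.\]
For $\rho\in\CC$, the scheme $Z_\rho$ is cut out by one linear form and $s$ quadrics. By Lemma~\ref{lem:segre}, the inner sum is then
\[-2^s\,[t^{n-1}]\frac{P_\rho(t)}{(1+t)(1+2t)^s}.\]
The scheme $Z_\infty$ is cut out by $n+1$ linear forms, and the corresponding sum is $-[t^{s-1}]P_\infty(t)(1+t)^{-n-1}$. Dividing by $2^s$ gives the result.
\end{proof}

\begin{corollary}
For all $n\geq1$ and $d\geq2$, the degree of $\G_{n,d}$ is given by \eqref{eq:degree}.
\end{corollary}

\begin{proof}
The parameterization identifies $\CC^N$ with $\G_{n,d}\cap\{m_0\neq0\}$, and a general linear space of codimension $N$ misses the rest of $\G_{n,d}$. Apply Theorem~\ref{thm:count} with $d_1=\cdots=d_N=d$. For even $d$ we have $P_\infty=(dt)^N$, so the last term vanishes.
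\end{proof}

\begin{example}
For $n=1$, formula \eqref{eq:degree} gives $d^2/2-g-\varepsilon/2=\binom d2$. For $n=2$, it gives
\[\deg\G_{2,d}=\frac{d^5-\varepsilon(10d^2-15d+6)}8-g(5d-7).\]
Table~\ref{table:degrees} lists some values.
\end{example}

\begin{table}[h]
\centering
\begin{tabular}{crrrr}
\toprule
$d$&3&4&5&6\\
\midrule
$n=1$&3&6&10&15\\
$n=2$&\textbf{16}&\textbf{102}&\textbf{332}&903\\
$n=3$&\textbf{130}&3686&27\,080&155\,391\\
\bottomrule
\end{tabular}
\caption{Degrees of $\G_{n,d}$ from \eqref{eq:degree}. The entries in bold agree with the four values computed in \cite[\S2]{AFS16}.}
\label{table:degrees}
\end{table}

\section{Equations of bounded degree}\label{sec:equations}

Throughout this section, $d\geq3$. Our goal is the following result. The constant in it comes from a rough B\'ezout estimate, which we have not tried to improve.

\begin{theorem}\label{thm:bounded}
For all $n\geq1$ and $d\geq3$, the variety $\G_{n,d}$ is cut out set-theoretically by forms of degree at most $9\cdot13^8$.
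\end{theorem}

By Proposition~\ref{prop:truncated}, it remains to cut out the three types of Theorem~\ref{thm:boundary} inside $\Lambda$. We treat the cases $M_{d-1}\neq0$ and $M_{d-1}=0$ separately, and then reduce to $n=3$.

\subsection{Determinantal equations}
Write $F=M_d$, $G=M_{d-1}$ and $K=M_{d-2}$. For $q\in V_2$ and $u\in V_j$, put
\[\delta_qu:=2q\nabla u-ju\nabla q.\]
The identities \eqref{eq:hermite} give $\delta_qh_j(\ell,q)=h_{j-1}(\ell,q)\,\delta_q\ell$. The entries of $\delta_q\ell$ are quadrics, so the moments of a Gaussian satisfy
\begin{equation}\label{eq:linear_in_q}
G\,\delta_qG-K\,\delta_qF=0,\qquad G^4\,\partial^\gamma\!\left(\frac{\delta_qF}{G}\right)=0\quad\text{for }|\gamma|=3.
\end{equation}
After expansion, the left-hand sides are polynomials in $x$ and the $m_\alpha$, and they are linear in $q$. Comparing coefficients in $x$, we can state \eqref{eq:linear_in_q} as the condition that $q$ lies in the left kernel of a matrix $T$ with $s$ rows. Each column of $T$ consists either of quadrics or of quartics in the moments. The $s\times s$ minors of $T$ are therefore forms of degree at most $4s$, and they vanish on $\G_{n,d}$.

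\begin{lemma}\label{lem:minors}
Let $M\in\Lambda$ with $G\neq0$. If the $s\times s$ minors of $T$ vanish at $M$, then $M\in\G_{n,d}$.
\end{lemma}

\begin{proof}
There is a quadric $q\neq0$ satisfying \eqref{eq:linear_in_q}. Since $K=0$, the first equation gives $\delta_qG=0$, so $G^2/q^{d-1}$ is a nonzero constant. The second equation shows that $G$ divides every entry of $\delta_qF$.

Let $\xi$ be an irreducible factor of $q$, of multiplicity $b\in\{1,2\}$. Its multiplicity in $G$ is $b(d-1)/2$. Suppose that $F\neq0$, and let $a$ be the multiplicity of $\xi$ in $F$. Then
\[\delta_qF=qF\left((2a-db)\frac{\nabla\xi}{\xi}+\omega\right),\]
where $\omega$ has no pole along $\xi=0$. So either $2a=db$, or $\delta_qF$ vanishes to order exactly $a+b-1$ along $\xi=0$. In both cases, $a\geq b(d-3)/2+1$.

If $q=\ell^2$, it follows that $G\in\CC\ell^{d-1}$ and that $\ell^{d-2}$ divides $F$. If $q$ is squarefree, then $d$ is odd, $G\in\CC q^g$, and $q^g$ divides $F$. Thus $M$ has type (II) or (III).
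\end{proof}

\subsection{Equations for the moments of top order}
The form $h_d(\ell,q)$ satisfies a second-order differential equation. We place this equation in a projective family whose dimension and degree are bounded independently of $d$.

\begin{lemma}\label{lem:top}
Let $n=3$. There are forms on $V_d$ of degree at most $9\cdot13^8$ that vanish at every $h_d(\ell,q)$, and such that $(0,F)$ has type \textup{(I)}, \textup{(II)} or \textup{(III)} for every common zero $F$.
\end{lemma}

\begin{proof}
\emph{Step 1: the operators.} Choose parameters $\ell\in V_1\setminus\{0\}$, $p\in V_2\setminus\CC\ell^2$ and $(a,b,c)\in\CC^3\setminus\{0\}$. Put $w=p/\ell^2$, and $f=F/\ell^d$ for $F\in V_d$. Let a prime denote the derivative in an indeterminate direction $v\in\CC^3$, and define
\begin{align*}
\mathcal D_1F&=\ell^{d+4}\,\nabla f\times\nabla w,\\
\mathcal D_2F&=\ell^{d+9}\Bigl(4(a+bw)^2(f''w'-f'w'')+\bigl((6-4d)b(a+bw)-c\bigr)f'w'^2\\
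&\hspace{8.5cm}+d(d-1)b^2fw'^3\Bigr).
\end{align*}
The expressions $\ell^{d+j}f^{(j)}$ and $\ell^{2+j}w^{(j)}$ are polynomial, of degrees $j$ and $j+1$ in the coefficients of $(\ell,p)$. Hence $\mathcal D_1$ and $\mathcal D_2$ are linear differential operators whose coefficients are polynomial in $(x,v)$. They depend polynomially on the parameters, with degrees at most $3$ and $10$. Both operators are nonzero, because $w$ is not constant and $(a,b,c)\neq0$. If $f$ is a function of $w$, then $\mathcal D_2F=0$ is equivalent to
\begin{equation}\label{eq:ode}
4(a+bw)^2f_{ww}+\bigl((6-4d)b(a+bw)-c\bigr)f_w+d(d-1)b^2f=0.
\end{equation}

\emph{Step 2: elimination.} Let $\Theta$ be the set of all projective classes $[\mathcal D_1\otimes\mathcal D_2]$. Rescaling $\ell$ or $p$, or adding a multiple of $\ell^2$ to $p$, amounts to a substitution $w=\lambda\tilde w+\nu$ with $\lambda\neq0$. This changes the operators only by scalars, provided that $(a,b,c)$ is replaced by $(a+b\nu,\lambda b,\lambda c)$. Replacing $(a,b,c)$ by $(ta,tb,t^2c)$ with $t\neq0$ also changes $\mathcal D_2$ only by a scalar.

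It follows that $\dim\Theta\leq2+4+2=8$. It also follows that, for fixed Hermitian inner products, $\Theta$ is the image of the compact set of parameters with
\[\|\ell\|=\|p\|=1,\qquad p\perp\ell^2,\qquad|a|^2+|b|^2+|c|=1.\]
Being constructible and compact, $\Theta$ is Zariski closed. It is irreducible and parameterized by polynomials of degree at most $13$. Restricting the parameterization to a general affine subspace of dimension $\dim\Theta$ and applying B\'ezout's theorem, we get $\deg\Theta\leq13^8$.

Let $\mathcal X\subseteq V_d$ be the set of forms $F$ with $\mathcal D_1F=0$ and $\mathcal D_2F=0$ for some choice of parameters. Apply Lemma~\ref{lem:chow} to the bilinear map
\[B(\mathcal D_1\otimes\mathcal D_2,F)=\bigl((\mathcal D_1F)\otimes\mathcal D_2,\ \mathcal D_1\otimes(\mathcal D_2F)\bigr).\]
It shows that $\mathcal X$ is cut out by forms of degree at most $9\cdot13^8$.

\emph{Step 3: the solutions.} For $(a,b)=(0,1)$, a finite sum $f=\sum_if_iw^i$ with exponents in $\frac12\NN$ solves \eqref{eq:ode} if and only if
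\begin{equation}\label{eq:recursion}
(d-2i)(d-2i-1)f_i=c\,(i+1)f_{i+1}\qquad\text{for all }i\in\tfrac12\mathbb Z.
\end{equation}
The coefficients of $h_d(1,w)$ satisfy this with $c=1$. Hence the closed set $\mathcal X$ contains every $h_d(\ell,q)$.

Conversely, let $F\in\mathcal X$. On the affine plane $\ell=1$, the polynomials $f$ and $w$ are algebraically dependent, since $\mathcal D_1F=0$. By the polynomial form of L\"uroth's theorem \cite[\S1.2]{Sch00}, they are both polynomials in a single polynomial. As $w$ has degree one or two, there are two possibilities. Either $f\in\CC[w]$, or $w=w_0+u^2$ and $f\in\CC[u]$ for a constant $w_0$ and an affine linear function $u$. In both cases, $f$ is an algebraic function of $w$ that solves \eqref{eq:ode}.

If $b=0$, then \eqref{eq:ode} reads $4a^2f_{ww}=cf_w$ with $(a,c)\neq0$. Every algebraic solution of this equation is affine linear in $w$. So $\ell^{d-2}$ divides $F$, and $(0,F)$ has type (II).

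If $b\neq0$, then by Step~2 we may assume that $(a,b)=(0,1)$. Equation \eqref{eq:ode} is now nonsingular at every $w\neq0$, so $f$ cannot branch at a point $w_0\neq0$. Thus $f=\sum_if_iw^i$ with $i\in\frac12\NN$, and nonintegral exponents can occur only if $p$ is a square.

For $c\neq0$, the recursion \eqref{eq:recursion}, started at $i=-\frac12$, shows that there are no nonintegral exponents. It also determines $f$ from $f_0$. Hence $F$ is a multiple of $h_d(\ell,p/c)$, which gives type (I).

For $c=0$, only the exponents $d/2$ and $(d-1)/2$ can occur. If $p$ is the square of a linear form, then the $(d-1)$th power of that form divides $F$, which gives type (II). Otherwise $F$ is a multiple of $\ell^\varepsilon p^g$, which gives type (III).
\end{proof}

\subsection{Reduction to three variables}
Let $\widehat\G_{n,d}$ be the affine cone over $\G_{n,d}$. A linear map $A\colon\CC^3\to\CC^n$ sends $M$ to the tuple $M\circ A$ of ternary forms. In statistical terms, this is passage to a trivariate linear marginal.

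\begin{proposition}\label{prop:marginals}
We have $M\in\widehat\G_{n,d}$ if and only if $M\circ A\in\widehat\G_{3,d}$ for all linear maps $A\colon\CC^3\to\CC^n$.
\end{proposition}

\begin{proof}
Linear substitutions commute with the parameterization, which gives the forward implication. It also gives the converse for $n\leq3$, where we can choose $A$ with a right inverse.

Let $n\geq4$ and $M\neq0$, and suppose that every $M\circ A$ lies in $\widehat\G_{3,d}$. If $M_0=1$, then $\log(M_0+\cdots+M_d)$ has no terms of degrees $3,\ldots,d$, since this is true after every substitution. So $M\in\widehat\G_{n,d}$.

If $M_0=0$, then $M\in\Lambda$ by Theorem~\ref{thm:boundary}, and $M\circ A$ has the same type for a Zariski dense set of maps $A$. Let $\mathcal F$ be the set of irreducible factors of the nonzero forms among $M_{d-1}$ and $M_d$. Let $\mathcal Q$ be the set of quadrics that are products of elements of $\mathcal F$, with repetition allowed. Both sets are finite up to scalars. A general $A$ has the following properties:
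\begin{enumerate}
\item[(a)] the elements of $\mathcal F$ remain irreducible, and nonproportional ones remain nonproportional;
\item[(b)] substitution is injective on the span of any three elements of $\mathcal Q$;
\item[(c)] in every pencil spanned by two elements of $\mathcal Q$, each quadric of rank at least two keeps rank at least two.
\end{enumerate}
Property (a) is Bertini's theorem. Property (b) holds because evaluation at three general points is injective on a space of forms of dimension at most three.

For (c), fix a quadric $Q$ of rank at least two. The three principal $2\times2$ minors of $Q\circ A$ are nonzero polynomials in $A$, and each omits a different column of $A$. They thus have no common factor, so the maps $A$ with $\operatorname{rank}(Q\circ A)\leq1$ form a set of codimension at least two. The union of these sets over a pencil is not dense, which proves (c).

Choose $A$ with these properties in our dense set. If $M\circ A$ has type (II) or (III), then (a) shows that $M$ has the same type, because these types are described by the multiplicities of irreducible factors.

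Suppose that $M\circ A$ has type (I), with $M_d\circ A=h_d(\ell,q)$. By (a) and \eqref{eq:factor}, we have $M_{d-1}=0$ and
\[M_d=\frac{\lambda^\varepsilon}{g!}\prod_{\rho\in R_d}Q_\rho,\qquad Q_\rho\in\mathcal Q,\quad Q_\rho\circ A=q-\rho\ell^2,\]
where, for odd $d$, the linear form $\lambda\in\mathcal F$ satisfies $\lambda\circ A=\ell$. If $d$ is odd, then (b) shows that $Q:=Q_\rho+\rho\lambda^2$ does not depend on $\rho$. If $d$ is even, then $g\geq2$, and the pencil spanned by two of the $Q_\rho$ contains quadrics $Q$ and $P$ with $Q\circ A=q$ and $P\circ A=\ell^2$. Then (b) gives $Q_\rho=Q-\rho P$ for all $\rho$, and (c) gives $P=\lambda^2$ for a linear form $\lambda$. In both cases $M_d=h_d(\lambda,Q)$, so $M$ has type (I).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
First let $n=3$. Take the cubics of Proposition~\ref{prop:truncated}, the $6\times6$ minors of $T$, and the forms of Lemma~\ref{lem:top} evaluated at $M_d$. All of them vanish on $\G_{3,d}$ and satisfy the degree bound. By Proposition~\ref{prop:truncated}, a common zero lies in $\G_{3,d}$ or in $\Lambda$. A common zero in $\Lambda$ lies in $\G_{3,d}$ by Lemma~\ref{lem:minors} if $M_{d-1}\neq0$, and by Lemma~\ref{lem:top} and Theorem~\ref{thm:boundary} if $M_{d-1}=0$.

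For arbitrary $n$, pull these equations back along all the linear maps $M\mapsto M\circ A$. This does not raise their degrees, and the pullbacks cut out $\G_{n,d}$ by Proposition~\ref{prop:marginals}.
\end{proof}

\section{Future directions}\label{sec:future}

Theorem~\ref{thm:ideal} describes the prime ideal of $\G_{n,d}$ as an elimination ideal, and Theorem~\ref{thm:bounded} gives generators up to radical. Neither result gives minimal generators, and the computations in \cite{AFS16} show that cubics do not always suffice.

\begin{problem}
Decide whether the prime ideal of $\G_{n,d}$ is generated in degrees bounded independently of $n$ and $d$.
\end{problem}

For mixtures, Corollary~\ref{cor:mixtures} finds the lowest degree of a relation, but it proves existence only by a dimension count.

\begin{problem}
Find explicit relations of degree $2k+1$ among the moments of mixtures of $k$ Gaussians that generalize the cubics \eqref{eq:cubics}, and describe their common zeros.
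\end{problem}

\end{document}
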